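\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sh}{\boldsymbol{\mathcal{S}}_h}
\newcommand{\Mh}{\boldsymbol{\mathcal{M}}_h}
\newcommand{\Ih}{\mathcal{I}_h}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mm}{\bs{m}}
\newcommand{\mb}{\overline{\bs{m}}}
\newcommand{\uu}{\bs{u}}
\newcommand{\vv}{\bs{v}}
\newcommand{\ww}{\bs{w}}
\newcommand{\pp}{\bs{p}}
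\newcommand{\qq}{\bs{q}}
\newcommand{\rr}{\bs{r}}
\newcommand{\yy}{\bs{y}}
\newcommand{\ee}{\bs{e}}
\newcommand{\eb}{\overline{\bs{e}}}
\newcommand{\ff}{\bs{f}}
\newcommand{\gv}{\bs{g}}
\newcommand{\av}{\bs{a}}
\newcommand{\bv}{\bs{b}}
\newcommand{\cv}{\bs{c}}
\newcommand{\HH}{\bs{H}}
\newcommand{\UU}{\bs{U}}
\newcommand{\YY}{\bs{Y}}
\newcommand{\ppi}{\bs{\pi}}
\newcommand{\ppsi}{\bs{\psi}}
\newcommand{\pphi}{\bs{\phi}}
\newcommand{\dd}{\bs{\delta}}
\newcommand{\xxi}{\bs{\xi}}
\newcommand{\ez}{\mathbf{e}_3}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\app}{\operatorname{app}}
\newcommand{\Cmesh}{C_{\rm mesh}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title[Explicit time-stepping in computational micromagnetics]{Explicit time-stepping\\ with a hyperbolic CFL condition\\ in computational micromagnetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

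\begin{document}

\begin{abstract}
Integrators that provably approximate weak solutions of the Landau--Lifshitz--Gilbert equation (LLG) either solve a large system in every time-step or need a time-step size $k$ below the square of the smallest element diameter. We show that neither is necessary. We analyze a finite element scheme whose time-step consists of one evaluation of the effective field and one rotation per node. For every $k$, it preserves the nodal unit length and satisfies an exact energy identity. On shape-regular tetrahedral meshes with $N$ nodes, however strongly graded, a subsequence converges to a weak solution if $kN^{1/3}\to0$. The damping may vanish. On quasi-uniform meshes the condition reads $k=o(h)$, and we prove that no local explicit scheme can do better. For solutions that are $W^{1,4}$-regular in space and smooth enough in time, the $H^1$-error is bounded by the interpolation error plus $h+k^2N^{2/3}$, uniformly in the damping. For positive damping and smooth solutions, an explicit correction attains the optimal error $O(h)$ with $k\simeq h^{1+\delta}$ for any $\delta>0$.
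\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Landau--Lifshitz--Gilbert equation}
Let a ferromagnet occupy the bounded polyhedral Lipschitz domain $\Omega\subset\R^3$, and let $T>0$. Its magnetization is a unit vector field $\mm$ that evolves by the Landau--Lifshitz--Gilbert equation (LLG)
\begin{subequations}\label{eq:llg}
\begin{align}
\partial_t\mm&=-\mm\times(\Delta\mm+\ppi\mm+\ff)+\alpha\,\mm\times\partial_t\mm&&\text{in }(0,T)\times\Omega,\\
\partial_{\bs n}\mm&=\bs0&&\text{on }(0,T)\times\partial\Omega,\\
\mm(0)&=\mm^0&&\text{in }\Omega.
\end{align}
\end{subequations}
Lengths are measured in units of the exchange length. The operator $\ppi$ is linear, bounded, and self-adjoint on $L^2(\Omega;\R^3)$, which covers the stray field and uniaxial anisotropy. We assume $\ff\in C^1([0,T];L^2)$ for the applied field and $\mm^0\in H^1$ with $|\mm^0|=1$. The damping constant satisfies $\alpha\in[0,1]$, so the undamped equation is included.

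\subsection{The cost of a time-step}
The tangent plane scheme (TPS) of \cite{AJ06,Alo08} advances \eqref{eq:llg} by solving a nonsymmetric linear system whose ansatz space changes in every step. Kraus, Pfeiler, Praetorius, Ruggeri, and Stiftner \cite{KPP19} asked how to do this efficiently, and they constructed preconditioners for GMRES. Their convergence bounds are mesh-independent under pointwise bounds on the gradient of the discrete magnetization, and they degenerate as $\alpha\to0$. Their cheapest option, the Jacobi preconditioner, is not robust under mesh refinement.

One accepts such systems because explicit schemes are tied to $k\lesssim h_{\min}^2$, where $h_{\min}$ is the smallest element diameter. The present work removes this restriction, and with it the need for a linear system.

\subsection{State of the art}
The explicit TPS converges to weak solutions in the sense of \cite{AS92} if $k=o(h^2)$ or under stronger conditions \cite{AJ06,BKP08,Alo08,KW18}. The implicit TPS converges unconditionally \cite{Alo08}. So does the midpoint scheme \cite{BP06}, but the fixed-point iteration for its nonlinear system again needs $k\lesssim h^2$ \cite{BP06,PRS18}. Error estimates for TPS are found in \cite{FT17,AFKL21,ALS25}; they assume $\alpha>0$ and at least $H^2$-regularity in space. Recent work includes structure-preserving schemes with variable-coefficient systems \cite{HLL26} and FFT-based preconditioners for periodic problems \cite{QYG26}. The methods of \cite{WGE01,LZS24} reduce the work to elliptic problems with constant coefficients. To our knowledge, no scheme without a global solve has been proved to converge for time-steps beyond the parabolic scale.

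The ingredients of our scheme are classical. Du Fort and Frankel \cite{DF53} stabilized the leapfrog scheme for the heat equation by a second difference in time; see also \cite{GG76}. Explicit nodal rotations for LLG appear in \cite{SMB01}. The closest precursor is the staggered red-black integrator of Frank, Huang, and Leimkuhler \cite{FHL97} for undamped spins on a bipartite lattice, which conserves energy and spin length. Our scheme extends that idea to unstructured meshes, Gilbert damping, and nonlocal fields. The passage to the limit follows the pattern of \cite{SSB86,BP06}, the error analysis is a discrete relative energy argument in the spirit of \cite{DS14}, and the lower bound rests on the domain-of-dependence argument of \cite{CFL28}.

\subsection{Contributions}
We analyze a fully explicit scheme with $O(N)$ operations and one evaluation of $\ppi$ per time-step, where $N$ is the number of nodes. We prove the following.
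\begin{itemize}
\item The scheme preserves the nodal unit length and satisfies an exact identity for a two-level energy that controls the exchange energy. There is no condition on $k$, on $\alpha$, or on the angles of the mesh.
\item On any shape-regular meshes, a subsequence converges to a weak solution if $kN^{1/3}\to0$. \emph{The smallest element plays no role.}
\item On quasi-uniform meshes this condition is $k=o(h)$, and it is necessary for every local explicit scheme.
\item For regular solutions, the $H^1$-error is bounded by the interpolation error plus $h+k^2N^{2/3}$, uniformly in $\alpha\in[0,1]$. The assumed regularity admits the singularities at reentrant edges.
\item For $\alpha>0$, smooth solutions, and quasi-uniform meshes, a corrected scheme attains the error $O(h)$ with $O(N^{4/3+\delta})$ operations in total, apart from the evaluations of $\ppi$. For comparison, the first-order TPS with $k\simeq h$ and an ideal solver needs $O(N^{4/3})$ operations, and standard explicit schemes need $O(N^{5/3})$.
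\end{itemize}
The work is purely analytical and contains no numerical experiments.

\subsection{Outline}
Section~\ref{sec:prelim} fixes the notation and states the scheme (Algorithm~\ref{alg:main}). Section~\ref{sec:weak} contains the energy identity (Proposition~\ref{prop:energy}), the convergence theorem (Theorem~\ref{thm:weak}), and the lower bound (Theorem~\ref{thm:lower}). Section~\ref{sec:error} states the error estimates (Theorems~\ref{thm:error} and~\ref{thm:corrected}). The proofs are collected in Section~\ref{sec:proofs}, and standard finite element estimates in Appendix~\ref{sec:appendix}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{General notation}
Function spaces are taken over $\Omega$, and the same symbol serves for scalar and vector-valued functions. The scalar product and the norm of $L^2$ are $\dual{\cdot}{\cdot}$ and $\|\cdot\|$. We abbreviate $\dual{\pp\times\nabla\qq}{\nabla\ppsi}:=\sum_{i=1}^3\dual{\pp\times\partial_i\qq}{\partial_i\ppsi}$. The notation $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means $a\lesssim b\lesssim a$. The constant $C$ depends neither on $k$ nor on the mesh, except through $\Cmesh$ below. It does not depend on $\alpha$ unless we say so.

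\subsection{Weak solutions}
The micromagnetic energy is
\[
\EE(\mm,t):=\tfrac12\|\nabla\mm\|^2-\tfrac12\dual{\ppi\mm}{\mm}-\dual{\ff(t)}{\mm}.
\]
For $\alpha>0$, the following is the notion of \cite{AS92}. For $\alpha=0$, the terms with the factor $\alpha$ are omitted.

\begin{definition}\label{def:weak}
A function $\mm\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$ with $|\mm|=1$ a.e., and with $\partial_t\mm\in L^2(0,T;L^2)$ if $\alpha>0$, is a \emph{weak solution} of \eqref{eq:llg} if, for all $t\in[0,T]$ and $\ppsi\in H^1$,
\begin{gather}
\dual{\mm(t)-\mm^0}{\ppsi}=\int_0^t\Big[\dual{\mm\times\nabla\mm}{\nabla\ppsi}-\dual{\mm\times(\ppi\mm+\ff)}{\ppsi}+\alpha\dual{\mm\times\partial_t\mm}{\ppsi}\Big]\,ds,\label{eq:weak}\\
\EE(\mm(t),t)+\alpha\int_0^t\|\partial_t\mm\|^2\,ds+\int_0^t\dual{\partial_t\ff}{\mm}\,ds\le\EE(\mm^0,0).\label{eq:energyineq}
\end{gather}
\end{definition}

\subsection{Discretization}
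Let $M\in\N$, $k:=T/M$, and $t_n:=nk$. Let $\TT_h$ be a conforming tetrahedral mesh of $\Omega$ that is shape-regular, i.e.,
\[
h_K:=\operatorname{diam}(K)\le\Cmesh|K|^{1/3}\quad\text{for all }K\in\TT_h.
\]
We set $h:=\max_Kh_K$ and assume no lower bound on $h_K/h$. Let $\NN_h$ be the set of nodes and $N:=\#\NN_h$. Elements with a common node have comparable diameters, and $\#\TT_h\simeq N$. The relevant CFL number turns out to be
\begin{equation}\label{eq:theta}
\vartheta:=k^2N^{2/3}.
\end{equation}

Let $\Sh$ be the space of continuous piecewise affine vector fields, let $\varphi_z$ be the hat function of $z\in\NN_h$, and let $\Ih$ be the nodal interpolant. Set
\[
\Mh:=\{\pp\in\Sh:|\pp(z)|=1\text{ for all }z\in\NN_h\}.
\]
With $\beta_z:=\int_\Omega\varphi_z\,dx$, the lumped scalar product is $\dual{\pp}{\qq}_h:=\sum_z\beta_z\,\pp(z)\cdot\qq(z)$, with norm $\|\cdot\|_h$. Define $A_h\pp\in\Sh$ and $P_h\bs F\in\Sh$ by
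\[
\dual{A_h\pp}{\qq}_h=\dual{\nabla\pp}{\nabla\qq}\quad\text{and}\quad\dual{P_h\bs F}{\qq}_h=\dual{\bs F}{\qq}\qquad\text{for all }\qq\in\Sh.
\]
We use $P_h$ also for scalar functions. Both operators are explicit, since the lumped mass matrix is diagonal. Finally, the absolute row sums of the stiffness matrix define the Jacobi-type weight
\begin{equation}\label{eq:kappa}
\kappa(z):=\beta_z^{-1}\sum_{z'\in\NN_h}|\dual{\nabla\varphi_z}{\nabla\varphi_{z'}}|,\qquad\|\pp\|_\kappa^2:=\sum_{z\in\NN_h}\beta_z\kappa(z)|\pp(z)|^2.
\end{equation}
Products such as $\kappa\pp$ are formed node by node. For a sequence $(\pp^n)$, we write
\[
\overline{\pp}^{\,n}:=\tfrac12(\pp^{n+1}+\pp^{n-1})\quad\text{and}\quad\pp^{n+1/2}:=\tfrac12(\pp^{n+1}+\pp^n).
\]

\subsection{The explicit scheme}
Each step rotates the last but one iterate about an axis that is computed from known values.

\begin{algorithm}\label{alg:main}
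\textbf{Input:} $\mm_h^0,\mm_h^1\in\Mh$.\\
\textbf{Loop:} For $n=1,\dots,M$, perform steps (a)--(b).\\
(a) Compute
\[
\HH_h^n:=\kappa\mm_h^n-A_h\mm_h^n+P_h\big(\ppi\mm_h^n+\ff(t_n)\big).
\]
(b) For every node $z$, set $\av:=\mm_h^{n-1}(z)$, $\bv:=k\HH_h^n(z)+\alpha\av$, and
\[
\mm_h^{n+1}(z):=2\,\frac{\av+\bv\times\av+(\av\cdot\bv)\bv}{1+|\bv|^2}-\av.
\]
\textbf{Output:} The function $\mm_{hk}$ that is piecewise affine in time with $\mm_{hk}(t_n)=\mm_h^n$.
\end{algorithm}

\begin{remark}\label{rem:scheme}
(i) With $\vv_h^n:=(\mm_h^{n+1}-\mm_h^{n-1})/(2k)$, step~(b) implies that
\begin{equation}\label{eq:scheme}
\vv_h^n=-\mb_h^n\times\HH_h^n+\alpha\,\mb_h^n\times\vv_h^n\quad\text{at all nodes}.
\end{equation}
Indeed, the fraction in (b) equals $\bs\mu:=\mb_h^n(z)$ and solves $\bs\mu+\bs\mu\times\bv=\av$. Now use $k\vv_h^n(z)=\bs\mu-\av$ and $\bs\mu\times\av=-k\,\bs\mu\times\vv_h^n(z)$. This argument works for any field $\HH_h^n$.

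(ii) Multiples of $\mb_h^n$ can be added to $\HH_h^n$ without changing \eqref{eq:scheme}. Subtracting $\kappa\mb_h^n$ leaves the usual discrete effective field minus $\frac\kappa2(\mm_h^{n+1}-2\mm_h^n+\mm_h^{n-1})$. The scheme is thus a leapfrog method for LLG with the artificial inertia $\kappa k^2/2\simeq k^2/h_K^2$. On small elements this inertia can be arbitrarily large. We show that only an integral norm of it matters.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability and convergence to weak solutions}\label{sec:weak}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Unconditional stability}
For $\pp,\qq\in\Sh$, let $Q(\pp,\qq):=\dual{\nabla\pp}{\nabla\qq}+\frac12\|\pp-\qq\|_\kappa^2$. The discrete energy is
\[
\EE_h^n:=\tfrac12Q(\mm_h^n,\mm_h^{n+1})-\tfrac12\dual{\ppi\mm_h^n}{\mm_h^{n+1}}-\dual{\ff(t_n)}{\mm_h^{n+1/2}}.
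\]

\begin{proposition}\label{prop:energy}
For all $k>0$ and $\alpha\in[0,1]$, the iterates of Algorithm~\ref{alg:main} belong to $\Mh$, and
\begin{equation}\label{eq:energy}
\EE_h^j+\alpha k\sum_{n=1}^j\|\vv_h^n\|_h^2+\sum_{n=1}^j\dual{\ff(t_n)-\ff(t_{n-1})}{\mm_h^{n-1/2}}=\EE_h^0\quad\text{for }0\le j\le M.
\end{equation}
Moreover, all $\pp,\qq\in\Sh$ satisfy
\begin{equation}\label{eq:coercive}
\|\nabla\pp\|^2+\|\nabla\qq\|^2\le2Q(\pp,\qq)\quad\text{and}\quad\|\pp-\qq\|_\kappa^2\le4Q(\pp,\qq).
\end{equation}
\end{proposition}

\subsection{Convergence}
The following theorem is the main result. Its proof is given in Section~\ref{sec:proofweak}.

\begin{theorem}\label{thm:weak}
Consider a sequence of meshes with a common constant $\Cmesh$, of time-step sizes, and of damping constants $\alpha\to\alpha_0\in[0,1]$. Suppose that
\begin{equation}\label{eq:cfl}
h\to0\quad\text{and}\quad k^2\sum_{K\in\TT_h}h_K\to0.
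\end{equation}
The second condition holds, in particular, if $kN^{1/3}\to0$. Let $\mm_h^0\to\mm^0$ in $H^1$ and $\|\mm_h^1-\mm_h^0\|_\kappa\to0$; for instance, $\mm_h^1:=\mm_h^0$. Then there are a subsequence and a weak solution $\mm$ of \eqref{eq:llg} with damping $\alpha_0$ such that
\[
\mm_{hk}\to\mm\ \text{ in }C([0,T];L^2)\quad\text{and}\quad\mm_{hk}(t)\rightharpoonup\mm(t)\ \text{ in }H^1\text{ for all }t\in[0,T].
\]
\end{theorem}

\subsection{Optimality of the step-size condition}
On quasi-uniform meshes, \eqref{eq:cfl} amounts to $h\to0$ and $k=o(h)$. We show that this cannot be relaxed. Let $\ppi=\bs0$, $\ff=\bs0$, $\ez:=(0,0,1)^T$, and $R\ge1$. We call a sequence $(\mm_h^n)_n$ in $\Sh$ \emph{$R$-local} for the datum $\mm^0$ if
\[
\mm_h^n(z)=\ez\quad\text{whenever}\quad\operatorname{dist}\big(z,\{\mm^0\ne\ez\}\big)>(n+1)Rh.
\]
This holds for any scheme that starts from the nodal values of $\mm^0$, leaves the state $\ez$ invariant, and computes each new nodal value from earlier values within distance $Rh$. Algorithm~\ref{alg:main} is an example, and so is every explicit Runge--Kutta or multistep method for the lumped semi-discrete equation.

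\begin{theorem}\label{thm:lower}
Let $\ppi=\bs0$, $\ff=\bs0$, $\alpha\in[0,1]$, $R\ge1$, and $c_0>0$. There is a smooth datum $\mm^0$ with $|\mm^0|=1$ that has the following property. If $h\to0$ and $k\ge c_0h$, and if the discrete solutions are $R$-local, then no subsequence of their piecewise affine interpolants converges in $L^2(0,T;L^2)$ to a weak solution.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Error estimates}\label{sec:error}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The basic scheme}
In this section, we assume that \eqref{eq:llg} has a weak solution
\begin{equation}\label{eq:regularity}
\uu\in C^3([0,T];W^{1,4}).
\end{equation}
We use the starting values
\begin{equation}\label{eq:start}
\mm_h^0:=\Ih\uu(0)\quad\text{and}\quad\mm_h^1:=\Ih\frac{\uu(0)+k\,\partial_t\uu(0)}{|\uu(0)+k\,\partial_t\uu(0)|},
\end{equation}
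where $\partial_t\uu(0)$ is obtained from the data through \eqref{eq:llg}. The interpolation error is denoted by
\[
\app(\uu):=\max_{t\in[0,T]}\big(\|\nabla(\uu-\Ih\uu)(t)\|+\|\nabla(\partial_t\uu-\Ih\partial_t\uu)(t)\|\big).
\]

\begin{theorem}\label{thm:error}
Suppose \eqref{eq:regularity}--\eqref{eq:start}. For every shape-regular mesh and every $k$, the iterates of Algorithm~\ref{alg:main} satisfy
\begin{equation}\label{eq:error}
\max_{0\le n\le M}\|\uu(t_n)-\mm_h^n\|_{H^1}\le C\big(\app(\uu)+h+k^2N^{2/3}\big).
\end{equation}
The constant $C$ depends only on $\Omega$, $T$, $\Cmesh$, and the norms of $\ppi$, $\ff$, and $\uu$. In particular, it does not otherwise depend on $\alpha\in[0,1]$.
\end{theorem}

\begin{remark}
If $\uu\in C^1([0,T];H^2)$, then $\app(\uu)\lesssim h$. However, \eqref{eq:regularity} involves only first derivatives in space. It admits the edge singularities $r^\gamma$ with $\gamma>1/2$ that occur on nonconvex polyhedra. If graded meshes achieve $\app(\uu)+h\lesssim N^{-1/3}$, then $k\simeq N^{-1/2}$ yields the error $O(N^{-1/3})$ regardless of $h_{\min}$.
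\end{remark}

\subsection{The corrected scheme}
On quasi-uniform meshes, \eqref{eq:error} gives the error $O(h)$ for $k\simeq h^{3/2}$. To approach the limit set by Theorem~\ref{thm:lower}, we cancel the artificial inertia in the spirit of deferred correction. The required second time derivative is extrapolated from a few widely spaced snapshots.

\begin{algorithm}\label{alg:corrected}
\textbf{Input:} $\mm_h^0,\mm_h^1\in\Mh$, an order $q\in\N$, and $J:=\lceil N^{1/3}\rceil$.\\
\textbf{Loop:} For $n=1,\dots,M-1$, set $i:=\lfloor n/J\rfloor$ and perform steps (a)--(b).\\
(a) If $i>q$, let $\pp_i:\R\to\Sh$ be the polynomial of degree at most $q+1$ with $\pp_i(t_{\ell J})=\mm_h^{\ell J}$ for $\ell=i-q-1,\dots,i$. If $i\le q$, let $\pp_i$ be the Taylor polynomial of degree $q+1$ of $\Ih\uu$ at $t=0$.\\
(b) Perform step $n$ of Algorithm~\ref{alg:main} with $\HH_h^n$ replaced by $\HH_h^n+\cv^n$, where
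\[
\cv^n:=\tfrac12k^2\kappa\,\pp_i''(t_n).
\]
\end{algorithm}

The corrected scheme is still explicit and preserves the nodal unit length. It stores $q+2$ snapshots and needs $O(N)$ operations per step. As starting data it uses the time derivatives of $\uu$ at $t=0$, which are determined by the equation.

\begin{theorem}\label{thm:corrected}
Let $\alpha>0$ and $\uu\in C^{q+2}([0,T];W^{1,4})$, and suppose \eqref{eq:start}. Let the mesh be quasi-uniform, i.e., $h_K\simeq h$ for all $K\in\TT_h$. There are constants $C,\vartheta_0>0$, independent of $h$ and $k$, such that the iterates of Algorithm~\ref{alg:corrected} satisfy
\[
\max_{0\le n\le M}\|\uu(t_n)-\mm_h^n\|_{H^1}\le C\big(\app(\uu)+h+(k/h)^{q+2}\big)\quad\text{whenever }\vartheta\le\vartheta_0.
\]
In particular, if $\uu\in C^1([0,T];H^2)$, $\delta>0$, and $q+2\ge1/\delta$, then $k\simeq h^{1+\delta}$ yields the error $O(h)$ after $O(N^{(1+\delta)/3})$ steps.
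\end{theorem}

Unlike Theorem~\ref{thm:error}, this result has a constant that depends on $\alpha$. We claim no energy identity for Algorithm~\ref{alg:corrected}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of main results}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The weighted norm}
Part~(iii) of the following lemma replaces the inverse inequality. It is the reason why $N$ appears in place of $h_{\min}$.

\begin{lemma}\label{lem:kappa}
For all $\pp\in\Sh$, the following hold.
\begin{enumerate}
\item[(i)] $\|\nabla\pp\|\le\|\pp\|_\kappa$ and $\|\pp\|\lesssim h\|\pp\|_\kappa$.
\item[(ii)] $\sum_z\beta_z\kappa(z)\simeq\sum_Kh_K\lesssim N^{2/3}$.
\item[(iii)] $\|\pp\|_\kappa\lesssim N^{1/3}\|\pp\|_{H^1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:kappa} and $2|\pp(z)\cdot\pp(z')|\le|\pp(z)|^2+|\pp(z')|^2$. For $z\in K$, shape regularity gives $\beta_z\simeq h_K^3$ and $\kappa(z)\simeq h_K^{-2}$. This proves the rest of (i) and the equivalence in (ii). Since $\beta_z\kappa(z)^{3/2}\simeq1$, H\"older's inequality and Lemma~\ref{lem:fem}(i) yield
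\[
\|\pp\|_\kappa^2\le\Big(\sum_z\beta_z\kappa(z)^{3/2}\Big)^{2/3}\Big(\sum_z\beta_z|\pp(z)|^6\Big)^{1/3}\lesssim N^{2/3}\|\pp\|_{L^6}^2.
\]
The embedding $H^1\subset L^6$ proves (iii). A constant $\pp$ gives the last bound in (ii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:energy}}
We have
\begin{align*}
Q(\pp,\qq)&=\tfrac12\big(\|\nabla\pp\|^2+\|\nabla\qq\|^2\big)+\tfrac12\big(\|\pp-\qq\|_\kappa^2-\|\nabla(\pp-\qq)\|^2\big)\\
&=\tfrac14\|\nabla(\pp+\qq)\|^2+\tfrac12\|\pp-\qq\|_\kappa^2-\tfrac14\|\nabla(\pp-\qq)\|^2,
\end{align*}
so Lemma~\ref{lem:kappa}(i) proves \eqref{eq:coercive}. Let $Q_{\ppi}(\pp,\qq):=Q(\pp,\qq)-\dual{\ppi\pp}{\qq}$. For any sequence in $\Sh$, it holds that $2(\overline{\pp}^{\,n}-\pp^n)=(\pp^{n+1}-\pp^n)-(\pp^n-\pp^{n-1})$. With the symmetry of $A_h$ and $\ppi$, this gives
\begin{equation}\label{eq:telescope}
\dual{A_h\pp^n+\kappa(\overline{\pp}^{\,n}-\pp^n)-P_h\ppi\pp^n}{\pp^{n+1}-\pp^{n-1}}_h=Q_{\ppi}(\pp^n,\pp^{n+1})-Q_{\ppi}(\pp^{n-1},\pp^n).
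\end{equation}
By \eqref{eq:scheme}, the vector $\vv_h^n=\mb_h^n\times(\alpha\vv_h^n-\HH_h^n)$ is orthogonal to both factors at every node. Orthogonality to the first factor means $|\mm_h^{n+1}(z)|=|\mm_h^{n-1}(z)|$. Orthogonality to both gives $\dual{\HH_h^n-\kappa\mb_h^n}{\vv_h^n}_h=\alpha\|\vv_h^n\|_h^2$. Together with \eqref{eq:telescope} and $k\vv_h^n=\mm_h^{n+1/2}-\mm_h^{n-1/2}$, we obtain
\[
\tfrac12Q_{\ppi}(\mm_h^n,\mm_h^{n+1})-\tfrac12Q_{\ppi}(\mm_h^{n-1},\mm_h^n)-\dual{\ff(t_n)}{\mm_h^{n+1/2}-\mm_h^{n-1/2}}=-\alpha k\|\vv_h^n\|_h^2.
\]
Summation over $n$ proves \eqref{eq:energy}.\qed

\subsection{Proof of Theorem~\ref{theorem-weak-alias}}\label{sec:proofweak}
\addtocounter{theorem}{0}%
By Lemma~\ref{lem:kappa}(ii), the condition $kN^{1/3}\to0$ implies the second part of \eqref{eq:cfl}. Let $\omega:=h+k(\sum_Kh_K)^{1/2}$. Then $\omega\to0$, and $k\lesssim\omega$ because $\sum_Kh_K\ge|\Omega|/h^2$. Abbreviate $\bs F^n:=\ppi\mm_h^n+\ff(t_n)$. We proceed in six steps.

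\step{1} We collect a priori bounds. The assumptions on the starting values and Lemma~\ref{lem:kappa}(i) give $\EE_h^0\to\EE(\mm^0,0)$. Since $|\mm_h^n|\le1$ in $\Omega$, all terms with $\ppi$ and $\ff$ in \eqref{eq:energy} are bounded. Hence, \eqref{eq:energy}--\eqref{eq:coercive} yield
\begin{equation}\label{eq:apriori}
\max_n\|\mm_h^n\|_{H^1}+\max_n\|\mm_h^{n+1}-\mm_h^n\|_\kappa+\alpha k\sum_{n=1}^M\|\vv_h^n\|^2\lesssim1.
\end{equation}
In particular, $\|\mm_h^{n+1}-\mm_h^n\|\lesssim h$.

\step{2} We write the scheme in conservation form. At the nodes, define
\[
\YY^n:=\mm_h^n\times(A_h-\kappa)\mm_h^{n+1}\quad\text{and}\quad\bs J^n:=\mm_h^{n+1}\times A_h\mm_h^n+\mm_h^n\times A_h\mm_h^{n+1}.
\]
The cross product is antisymmetric, so the terms with $\kappa$ cancel in the identity $\mm_h^{n+1}\times(A_h-\kappa)\mm_h^n+\YY^n=\bs J^n$. Therefore,
\[
2\,\mb_h^n\times(A_h-\kappa)\mm_h^n=\bs J^n-(\YY^n-\YY^{n-1}).
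\]
We insert this into \eqref{eq:scheme} and sum over $n$. For $0\le i<j\le M$, we obtain the nodal identity
\begin{equation}\label{eq:conservation}
\mm_h^{j+1/2}-\mm_h^{i+1/2}+\frac k2(\YY^j-\YY^i)=k\sum_{n=i+1}^j\Big[\frac12\bs J^n-\mb_h^n\times P_h\bs F^n+\alpha\,\mb_h^n\times\vv_h^n\Big].
\end{equation}

\step{3} We test \eqref{eq:conservation} with $\ppsi_h:=\Ih\ppsi$, where $\ppsi\in C^\infty(\overline\Omega)$ and $\|\ppsi\|_{W^{1,\infty}}\le1$. For $\pp,\qq\in\Sh$, Lemma~\ref{lem:fem}(ii) and the product rule show that
\begin{equation}\label{eq:flux}
\begin{aligned}
\dual{\qq\times A_h\pp}{\ppsi_h}_h&=\dual{\nabla\pp}{\nabla\Ih(\ppsi_h\times\qq)}\\
&=\dual{\qq\times\nabla\pp}{\nabla\ppsi_h}+\dual{\nabla\pp}{\ppsi_h\times\nabla\qq}+O(h\|\nabla\pp\|\|\nabla\qq\|).
\end{aligned}
\end{equation}
The middle term changes its sign when $\pp$ and $\qq$ are exchanged. It therefore drops out of $\dual{\bs J^n}{\ppsi_h}_h$. Next, note that
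\[
\YY^n=\mm_h^n\times A_h\mm_h^{n+1}-\kappa\,\mm_h^n\times(\mm_h^{n+1}-\mm_h^n).
\]
By \eqref{eq:apriori}, \eqref{eq:flux}, and the Cauchy--Schwarz inequality,
\[
k|\dual{\YY^n}{\ppsi_h}_h|\lesssim k+k\Big(\sum_z\beta_z\kappa(z)\Big)^{1/2}\|\mm_h^{n+1}-\mm_h^n\|_\kappa\lesssim\omega.
\]
In the remaining terms, we remove $\Ih$ and the lumping by Lemma~\ref{lem:fem}(i)--(ii). The total error is $O(h)$, since \eqref{eq:apriori} implies $\alpha k\sum_{n=i+1}^j\|\vv_h^n\|\lesssim(t_j-t_i)^{1/2}$. Altogether,
\begin{multline}\label{eq:discreteweak}
\dual{\mm_h^j-\mm_h^i}{\ppsi}=k\sum_{n=i+1}^j\Big[\frac12\dual{\mm_h^{n+1}\times\nabla\mm_h^n+\mm_h^n\times\nabla\mm_h^{n+1}}{\nabla\ppsi_h}\\
-\dual{\bs F^n}{\ppsi_h\times\mb_h^n}+\alpha\dual{\vv_h^n}{\ppsi_h\times\mb_h^n}\Big]+O(\omega).
\end{multline}

\step{4} We extract a subsequence. From \eqref{eq:apriori} and \eqref{eq:discreteweak}, it follows that
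\[
|\dual{\mm_{hk}(t)-\mm_{hk}(t')}{\ppsi}|\lesssim|t-t'|^{1/2}+k^{1/2}+\omega,
\]
uniformly in the above $\ppsi$. For every $\eta>0$, Ehrling's lemma provides $C_\eta$ such that $\|\ww\|\le\eta\|\ww\|_{H^1}+C_\eta\sup_{\ppsi}\dual{\ww}{\ppsi}$ for all $\ww\in H^1$. Hence, the sequence $\mm_{hk}$ is equicontinuous in $L^2$. It takes values in a bounded subset of $H^1$, which is precompact in $L^2$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];L^2)$ to some $\mm\in L^\infty(0,T;H^1)$.

Let $n=n(t)$ be defined by $t\in(t_{n-1},t_n]$. For every $t$, the functions $\mm_{hk}(t)$, $\mm_h^{n-1}$, $\mm_h^n$, and $\mm_h^{n+1}$ all converge to $\mm(t)$, strongly in $L^2$ and weakly in $H^1$. The pointwise bound $\big|1-|\mm_h^n|\big|\le h|\nabla\mm_h^n|$ shows that $|\mm|=1$.

\step{5} We pass to the limit in \eqref{eq:discreteweak} with $i=0$ and $j=n(t)$. Since $\ppsi_h\to\ppsi$ in $W^{1,\infty}$, the first two summands are products of weakly and strongly convergent factors, and dominated convergence applies in time. The step function $\vv_h^{n(\cdot)}$ is the time derivative of the piecewise affine function with the value $\mm_h^{n+1/2}$ at $t_n$, and this function converges to $\mm$. If $\alpha_0>0$, then \eqref{eq:apriori} implies $\vv_h^{n(\cdot)}\rightharpoonup\partial_t\mm$ in $L^2(0,T;L^2)$. If $\alpha_0=0$, then $\alpha\vv_h^{n(\cdot)}\to\bs0$ in that space. In both cases we obtain \eqref{eq:weak} for smooth $\ppsi$, and by density for all $\ppsi\in H^1$.

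\step{6} We pass to the limit in \eqref{eq:energy} with $j=n(t)$. By \eqref{eq:coercive}, it holds that $\frac12Q(\mm_h^j,\mm_h^{j+1})\ge\frac14(\|\nabla\mm_h^j\|^2+\|\nabla\mm_h^{j+1}\|^2)$. Moreover, $\|\vv_h^n\|_h\ge\|\vv_h^n\|$, and the terms with $\ppi$ and $\ff$ converge. Weak lower semicontinuity proves \eqref{eq:energyineq}.\qed

\subsection{Proof of the lower bound}
We prove Theorem~\ref{thm:lower}. Fix $0\ne\phi\in C_c^\infty(\Omega;\R)$ and a ball $B\subset\Omega$ with $d:=\operatorname{dist}(B,\operatorname{supp}\phi)>0$. Let
\[
\mm_\varepsilon^0:=(\sin\varepsilon\phi,0,\cos\varepsilon\phi)^T\quad\text{and}\quad t_*:=\min\{T,\,c_0d/(2R)\}.
\]

\step{1} For $n\le t_*/k+1$ and small $h$, we have $(n+1)Rh\le d/2+2Rh<d-h$. Hence, $R$-local discrete solutions with datum $\mm_\varepsilon^0$ equal $\ez$ on $(0,t_*)\times B$, and so does every limit of them. It remains to show that, for small $\varepsilon$, no weak solution with datum $\mm_\varepsilon^0$ has this property. Assume on the contrary that such solutions $\mm_\varepsilon$ exist for a sequence $\varepsilon\to0$.

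\step{2} We linearize. Let $\ww_\varepsilon:=(\mm_\varepsilon-\ez)/\varepsilon$. By \eqref{eq:energyineq},
\[
\|\nabla\ww_\varepsilon(t)\|^2+2\alpha\int_0^t\|\partial_t\ww_\varepsilon\|^2\,ds\le\|\nabla\phi\|^2.
\]
Since $\ww_\varepsilon$ vanishes on $(0,t_*)\times B$, it is bounded in $L^\infty(0,t_*;H^1)$. Let $\ww$ be a weak-$*$ limit point and $W:=w_1+\mathrm{i}w_2$. We divide \eqref{eq:weak} by $\varepsilon$ and use that $\mm_\varepsilon\to\ez$ in $L^\infty(0,t_*;L^2)$. For real-valued $\psi\in H^1$ and almost all $t<t_*$, the limit reads
\[
(1-\mathrm{i}\alpha)\dual{W(t)-\phi}{\psi}=\mathrm{i}\int_0^t\dual{\nabla W}{\nabla\psi}\,ds.
\]
Let $0=\lambda_0<\lambda_1<\dots$ be the distinct Neumann eigenvalues of $-\Delta$, and let $\phi_j$ be the corresponding spectral projections of $\phi$. Testing with eigenfunctions shows that $W(t)=\sum_je^{-c\lambda_jt}\phi_j$, where $c:=(\alpha-\mathrm{i})/(1+\alpha^2)$.

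\step{3} We derive a contradiction. For $\chi\in L^2$ supported in $B$, we have $\sum_j|\dual{\phi_j}{\chi}|\le\|\phi\|\|\chi\|$. Thus $G(\zeta):=\sum_je^{-\lambda_j\zeta}\dual{\phi_j}{\chi}$ is continuous on $\{\operatorname{Re}\zeta\ge0\}$ and holomorphic in the interior. It vanishes on the segment $\{ct:0<t<t_*\}$, because $W=0$ on $(0,t_*)\times B$. The identity theorem, combined with Schwarz reflection if $\alpha=0$, gives $G\equiv0$. Letting $\zeta\to+\infty$, we find inductively that $\dual{\phi_j}{\chi}=0$ for all $j$. So every $\phi_j$ vanishes on $B$. Since $\phi_j$ is real-analytic in the connected set $\Omega$, it vanishes identically. This contradicts $\phi\ne0$.\qed

\subsection{The error equation}
For the rest of this section, we suppose \eqref{eq:regularity}--\eqref{eq:start}. We treat both algorithms at once and set $\cv^n:=\bs0$ for Algorithm~\ref{alg:main}.

For $\xxi,\yy\in\R^3$, define
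\[
\mathbf{B}(\xxi)\yy:=-\frac{\xxi\times\yy+\alpha\,\xxi\times(\xxi\times\yy)}{1+\alpha^2|\xxi|^2}.
\]
This is the unique solution $\vv$ of $\vv=-\xxi\times\yy+\alpha\,\xxi\times\vv$. Consequently,
\begin{equation}\label{eq:B}
\mathbf{B}(\xxi)\xxi=\bs0\quad\text{and}\quad\yy\cdot\mathbf{B}(\xxi)\yy=\alpha|\mathbf{B}(\xxi)\yy|^2.
\end{equation}
The first and second derivatives of $\mathbf{B}$ are bounded on $\{|\xxi|\le3\}$, uniformly in $\alpha\in[0,1]$.

With a constant $\Lambda>0$ to be fixed below, let
\[
\nu:=\Lambda+(\ppi\uu+\ff)\cdot\uu-|\nabla\uu|^2\quad\text{and}\quad\gv:=\alpha\,\partial_t\uu+\uu\times\partial_t\uu-\Lambda\uu.
\]
Then $\nu\in C^1([0,T];L^2)$, and $\gv\in C^1([0,T];W^{1,4})$ because $W^{1,4}$ is an algebra. From $|\uu|=1$, we get $\partial_t\uu=\mathbf{B}(\uu)\gv$. Differentiating \eqref{eq:weak} in time and testing with $\ppsi=\uu\times\pphi$, we obtain
\begin{equation}\label{eq:strong}
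\dual{\gv}{\pphi}=-\dual{\nabla\uu}{\nabla\pphi}+\dual{\ppi\uu+\ff}{\pphi}-\dual{\nu\uu}{\pphi}\quad\text{for all }\pphi\in H^1.
\end{equation}
Let $\UU^n:=\Ih\uu(t_n)$, $\gv^n:=\Ih\gv(t_n)$, $\nu^n:=P_h\nu(t_n)$, and $\ee^n:=\mm_h^n-\UU^n$. Define
\begin{align*}
(\mathcal{L}\pp)^n&:=A_h\pp^n+\kappa(\overline{\pp}^{\,n}-\pp^n)-P_h\ppi\pp^n+\nu^n\overline{\pp}^{\,n},\\
\yy^n&:=\gv^n+(\mathcal{L}\mm_h)^n-P_h\ff(t_n)-\cv^n.
\end{align*}
Then $\HH_h^n+\cv^n-(\kappa+\nu^n)\mb_h^n=\gv^n-\yy^n$. By \eqref{eq:scheme} and \eqref{eq:B}, this gives $\vv_h^n=\mathbf{B}(\mb_h^n)(\gv^n-\yy^n)$ at the nodes. Hence,
\begin{equation}\label{eq:erroreq}
\dot\ee^n:=\frac{\ee^{n+1}-\ee^{n-1}}{2k}=-\mathbf{B}(\mb_h^n)\yy^n+\dd^n,\quad\text{where}\quad\dd^n:=\mathbf{B}(\mb_h^n)\gv^n-\frac{\UU^{n+1}-\UU^{n-1}}{2k}.
\end{equation}
With $\bs D^n:=\overline{\UU}^{\,n}-\UU^n$, we can write
\begin{equation}\label{eq:y}
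\yy^n=(\mathcal{L}\ee)^n-\rr_h^n+\kappa\bs D^n-\cv^n,
\end{equation}
where
\[
\rr_h^n:=-A_h\UU^n+P_h(\ppi\UU^n+\ff(t_n))-\nu^n\UU^n-\gv^n-\nu^n\bs D^n.
\]
We measure residuals in the dual norm $\|\rr\|_*:=\sup_{\bs0\ne\pphi\in\Sh}\dual{\rr}{\pphi}_h/\|\pphi\|_{H^1}$. For a sequence, we set $[\![\rr]\!]:=\max_n\|\rr^n\|_*+k^{-1}\max_n\|\rr^{n+1}-\rr^n\|_*$.

\begin{lemma}\label{lem:consistency}
It holds that $[\![\rr_h]\!]\lesssim\app(\uu)+h+k^2$ and $[\![\kappa\bs D]\!]\lesssim\vartheta$.
\end{lemma}

\begin{proof}
At the nodes, Taylor expansion gives $|\bs D^n|\lesssim k^2$ and $|\bs D^{n+1}-\bs D^n|\lesssim k^3$. By Lemma~\ref{lem:kappa}(ii)--(iii),
\[
|\dual{\kappa\bs D^n}{\pphi}_h|\le\|\bs D^n\|_\kappa\|\pphi\|_\kappa\lesssim k^2N^{2/3}\|\pphi\|_{H^1}.
\]
The same argument applies to the differences, so $[\![\kappa\bs D]\!]\lesssim\vartheta$. Similarly, Lemma~\ref{lem:fem}(iv) gives $[\![\nu\bs D]\!]\lesssim k^2$. By \eqref{eq:strong}, the expression $\dual{\rr_h^n+\nu^n\bs D^n}{\pphi}_h$ is the value at $t_n$ of
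\[
\dual{\nabla(\uu-\Ih\uu)}{\nabla\pphi}-\dual{\ppi(\uu-\Ih\uu)}{\pphi}+\dual{\nu}{(1-\Ih)(\uu\cdot\pphi)}+\int_\Omega(1-\Ih)(\gv\cdot\pphi)\,dx.
\]
By Lemma~\ref{lem:fem}(iii), this function of $t$ and its time derivative are both bounded by $C(\app(\uu)+h)\|\pphi\|_{H^1}$.
\end{proof}

\begin{lemma}\label{lem:delta}
Let $k\le1$. Then $\|\dd^n\|_{H^1}\lesssim\|\eb^{\,n}\|_{H^1}+k^2$ and, at all nodes,
\[
|\dd^{n+1}-\dd^n|\lesssim|\eb^{\,n+1}-\eb^{\,n}|+k|\eb^{\,n}|+k^2.
\]
\end{lemma}

\begin{proof}
Let $\Psi(\av,\xxi,\yy):=(\mathbf{B}(\xxi+\av)-\mathbf{B}(\xxi))\yy$. For $|\av|,|\av'|\le2$, $|\xxi|,|\xxi'|\le1$, and bounded $\yy,\yy'$, we have $|\Psi(\av,\xxi,\yy)|\lesssim|\av|$ and
\begin{equation}\label{eq:Psi}
|\Psi(\av,\xxi,\yy)-\Psi(\av',\xxi',\yy')|\lesssim|\av-\av'|+|\av|\big(|\xxi-\xxi'|+|\yy-\yy'|\big).
\end{equation}
Set $\av^n:=\mb_h^n-\UU^n=\eb^{\,n}+\bs D^n$. Since $\partial_t\uu=\mathbf{B}(\uu)\gv$, we have
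\[
\dd^n=\Ih\Psi(\av^n,\UU^n,\gv^n)+\bs\rho^n\quad\text{with}\quad\bs\rho^n:=\Ih\partial_t\uu(t_n)-\frac{\UU^{n+1}-\UU^{n-1}}{2k}.
\]
By \eqref{eq:regularity} and Lemma~\ref{lem:fem}(iii), $\|\bs\rho^n\|_{W^{1,4}}+\|\bs D^n\|_{W^{1,4}}\lesssim k^2$. We apply \eqref{eq:Psi} to pairs of vertices of an element $K$. This shows that
\[
|\nabla\Ih\Psi(\av^n,\UU^n,\gv^n)|\lesssim|\nabla\av^n|+\|\av^n\|_{L^\infty(K)}\big(|\nabla\UU^n|+|\nabla\gv^n|\big)\quad\text{on }K.
\]
Scaling and H\"older's inequality bound the $L^2$-norm of the right-hand side by
\[
\|\nabla\av^n\|+C\|\av^n\|_{L^4}\big(\|\nabla\UU^n\|_{L^4}+\|\nabla\gv^n\|_{L^4}\big)\lesssim\|\av^n\|_{H^1}.
\]
This proves the first claim. The second follows from \eqref{eq:Psi} at a fixed node, since $|\UU^{n+1}-\UU^n|+|\gv^{n+1}-\gv^n|\lesssim k$.
\end{proof}

\subsection{Stability of the error equation}
For $0\le n,j\le M-1$, let
\[
X_n^2:=\|\ee^n\|_{H^1}^2+\|\ee^{n+1}\|_{H^1}^2+\|\ee^{n+1}-\ee^n\|_\kappa^2\quad\text{and}\quad Z_j:=\max_{0\le n\le j}X_n.
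\]

\begin{lemma}\label{lem:stability}
Suppose that $\yy^n=(\mathcal{L}\ee)^n-\rr^n-\ww^n$ for $1\le n\le M-1$. There is $\vartheta_0\in(0,1]$ such that $\vartheta\le\vartheta_0$ implies
\[
Z_j^2\lesssim[\![\rr]\!]^2+k^2\vartheta+\frac k\alpha\sum_{n=1}^j\|\ww^n\|_h^2\quad\text{for }0\le j\le M-1.
\]
If all $\ww^n$ vanish, then the last term is absent and $\alpha=0$ is admitted.
\end{lemma}

\begin{proof}
Let $\varepsilon:=[\![\rr]\!]+k\sqrt\vartheta$, and note that $k^2\le k\sqrt\vartheta\le\varepsilon$.

\step{1} We define the relative energy
\[
\FF^n:=Q_{\ppi}(\ee^n,\ee^{n+1})+\tfrac12\dual{\nu^n\ee^n}{\ee^n}_h+\tfrac12\dual{\nu^n\ee^{n+1}}{\ee^{n+1}}_h.
\]
The function $\nu-\Lambda$ does not depend on $\Lambda$. By Lemma~\ref{lem:fem}(iv) and the compact embedding $H^1\subset L^4$,
\[
\dual{\nu^n\pp}{\pp}_h\ge\Lambda\|\pp\|^2-C\|\pp\|_{L^4}^2\ge(\Lambda-C')\|\pp\|^2-\tfrac14\|\nabla\pp\|^2.
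\]
In view of \eqref{eq:coercive}, we can thus fix $\Lambda$ so large that $\FF^n\simeq X_n^2$.

The normalization in \eqref{eq:start} is the projection onto the unit ball, which is nonexpansive. Hence, $\ee^0=\bs0$ and $|\ee^1(z)|\lesssim k^2$. Lemma~\ref{lem:kappa} yields $X_0\lesssim k^2N^{1/3}\le\varepsilon$.

\step{2} We test \eqref{eq:erroreq} with $\yy^n+\ww^n=(\mathcal{L}\ee)^n-\rr^n$. By \eqref{eq:B} and Young's inequality,
\[
-\dual{\yy^n+\ww^n}{\mathbf{B}(\mb_h^n)\yy^n}_h\le\frac1{4\alpha}\|\ww^n\|_h^2.
\]
For $\ww^n=\bs0$, the left-hand side is nonpositive also if $\alpha=0$. Moreover, \eqref{eq:telescope} and Lemma~\ref{lem:fem}(iv), applied to $\nu(t_n)-\nu(t_{n-1})$, show that
\[
2k\dual{(\mathcal{L}\ee)^n}{\dot\ee^n}_h\ge\FF^n-\FF^{n-1}-CkX_{n-1}^2.
\]
Write $\bs\Delta^n:=\ee^{n+1}-\ee^n$. Summation over $n=1,\dots,j$ gives
\begin{equation}\label{eq:sum}
\FF^j\le\FF^0+Ck\sum_{n=0}^{j-1}X_n^2+\frac k{2\alpha}\sum_{n=1}^j\|\ww^n\|_h^2+T_1+T_2+T_3,
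\end{equation}
where
\begin{gather*}
T_1:=\sum_{n=1}^j\dual{\rr^n}{\ee^{n+1}-\ee^{n-1}}_h,\qquad T_2:=2k\sum_{n=1}^j\dual{A_h\ee^n-P_h\ppi\ee^n+\nu^n\eb^{\,n}-\rr^n}{\dd^n}_h,\\
T_3:=k\sum_{n=1}^j\dual{\kappa(\bs\Delta^n-\bs\Delta^{n-1})}{\dd^n}_h.
\end{gather*}

\step{3} We estimate $T_1$ and $T_2$. Summation by parts yields
\[
T_1=2\dual{\rr^j}{\ee^{j+1/2}}_h-2\dual{\rr^1}{\ee^{1/2}}_h-2\sum_{n=1}^{j-1}\dual{\rr^{n+1}-\rr^n}{\ee^{n+1/2}}_h\lesssim\varepsilon Z_j.
\]
Lemma~\ref{lem:delta} gives $\|\dd^n\|_{H^1}\lesssim Z_n+\varepsilon$. With Lemma~\ref{lem:fem}(iv), we get $T_2\lesssim k\sum_{n=1}^j(Z_n+\varepsilon)^2$.

\step{4} We estimate $T_3$. Summation by parts yields
\[
T_3=k\dual{\kappa\bs\Delta^j}{\dd^j}_h-k\dual{\kappa\bs\Delta^0}{\dd^1}_h-k\sum_{n=1}^{j-1}\dual{\kappa\bs\Delta^n}{\dd^{n+1}-\dd^n}_h.
\]
By Lemma~\ref{lem:kappa}(iii), we have $k\|\pp\|_\kappa\lesssim\sqrt\vartheta\,\|\pp\|_{H^1}$ on $\Sh$. The first two terms are thus bounded by $C\sqrt\vartheta\,Z_j(Z_j+\varepsilon)$. Since $2(\eb^{\,n+1}-\eb^{\,n})=\bs\Delta^{n+1}+\bs\Delta^{n-1}$, Lemma~\ref{lem:delta} and Lemma~\ref{lem:kappa}(ii) show that
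\[
\|\dd^{n+1}-\dd^n\|_\kappa\lesssim Z_{n+1}+\sqrt\vartheta\,Z_n+k^2N^{1/3}\lesssim Z_{n+1}+\varepsilon.
\]
Hence, $T_3\lesssim\sqrt\vartheta\,Z_j(Z_j+\varepsilon)+k\sum_{n=1}^j(Z_n+\varepsilon)^2$.

\step{5} We insert these bounds into \eqref{eq:sum}. The resulting right-hand side increases with $j$, so it also bounds $Z_j^2$. With $k\le\sqrt\vartheta$, we arrive at
\[
Z_j^2\lesssim\varepsilon^2+\varepsilon Z_j+\sqrt\vartheta\,Z_j^2+k\sum_{n=0}^{j-1}Z_n^2+\frac k\alpha\sum_{n=1}^j\|\ww^n\|_h^2.
\]
For small $\vartheta_0$, the terms with $Z_j$ can be absorbed. The discrete Gronwall lemma concludes the proof.
\end{proof}

\subsection{Proof of the error estimate for the basic scheme}
We prove Theorem~\ref{thm:error}. First, let $\vartheta\le\vartheta_0$. By \eqref{eq:y}, Lemma~\ref{lem:stability} applies with $\rr^n:=\rr_h^n-\kappa\bs D^n$ and $\ww^n:=\bs0$. Together with Lemma~\ref{lem:consistency} and $k^2\le\vartheta$, it gives
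\[
\max_n\|\ee^n\|_{H^1}\lesssim\app(\uu)+h+\vartheta.
\]
Since $\|\uu(t_n)-\UU^n\|_{H^1}\lesssim\app(\uu)+h$, this proves \eqref{eq:error}.

Now let $\vartheta>\vartheta_0$. From $|\mm_h^1(z)-\mm_h^0(z)|\lesssim k$ and Lemma~\ref{lem:kappa}, we get $Q(\mm_h^0,\mm_h^1)\lesssim1+\vartheta$. Proposition~\ref{prop:energy} then yields $\|\uu(t_n)-\mm_h^n\|_{H^1}\lesssim1+\sqrt\vartheta\lesssim\vartheta$.\qed

\subsection{Proof of the error estimate for the corrected scheme}
We prove Theorem~\ref{thm:corrected}; constants may now depend on $\alpha$ and $q$. Quasi-uniformity gives $N\simeq h^{-3}$ and $k^2\kappa(z)\simeq\vartheta\simeq(k/h)^2$. In particular, $k\lesssim h$. The distance $\sigma:=Jk$ between two snapshots satisfies $\vartheta\le\sigma^2\le4\vartheta$.

We apply Lemma~\ref{lem:stability} with $\rr^n:=\rr_h^n$ and $\ww^n:=\cv^n-\kappa\bs D^n$. At the nodes, it holds that $\bs D^n=\frac12k^2\partial_t^2\uu(t_n)+O(k^3)$. Therefore,
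\[
\|\ww^n\|_h\lesssim\vartheta\big(\|\pp_i''(t_n)-\Ih\partial_t^2\uu(t_n)\|_h+k\big).
\]
For $i\le q$, we have $t_n<(q+1)\sigma$, and Taylor's theorem bounds the norm on the right by $C\sigma^q$. For $i>q$, the value $\pp_i''(t_n)$ is a linear combination of $q+2$ snapshots with coefficients of size $O(\sigma^{-2})$. This formula is exact for polynomials of degree $q+1$. Splitting each snapshot as $\UU^{\ell J}+\ee^{\ell J}$, where $\ell J\le n$, we bound the norm by $C(\sigma^q+\sigma^{-2}Z_{n-1})$. Since $\vartheta\sigma^{-2}\le1$, both cases give
\[
\|\ww^n\|_h\lesssim\vartheta^{1+q/2}+h+Z_{n-1}.
\]
Lemma~\ref{lem:consistency} and Lemma~\ref{lem:stability} now show that
\[
Z_j^2\lesssim\big(\app(\uu)+h+\vartheta^{1+q/2}\big)^2+k\sum_{n=0}^{j-1}Z_n^2.
\]
The discrete Gronwall lemma, the bound on $\uu(t_n)-\UU^n$, and $\vartheta^{1+q/2}\simeq(k/h)^{q+2}$ conclude the proof.\qed

\appendix
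%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary results}\label{sec:appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following estimates are standard. All of them are local and need only shape regularity.

\begin{lemma}\label{lem:fem}
Let $\pp,\qq\in\Sh$ and $\gv\in W^{1,4}$, and let $F\in L^2$ be scalar.
\begin{enumerate}
\item[(i)] For $r\in\{2,4,6\}$, it holds that $\sum_z\beta_z|\pp(z)|^r\simeq\|\pp\|_{L^r}^r$. Moreover, $\|\pp\|\le\|\pp\|_h$ and $|\dual{\pp}{\qq}_h-\dual{\pp}{\qq}|\lesssim h\|\pp\|\|\nabla\qq\|$.
\item[(ii)] $\|(1-\Ih)(\pp\times\qq)\|_{H^1}\lesssim h\|\nabla\pp\|_{L^\infty}\|\nabla\qq\|$.
\item[(iii)] $\|\Ih\gv\|_{W^{1,4}}\lesssim\|\gv\|_{W^{1,4}}$, $\|\gv-\Ih\gv\|\lesssim h\|\nabla\gv\|_{L^4}$, and
\[
\|(1-\Ih)(\gv\cdot\pp)\|\lesssim h\|\nabla\gv\|_{L^4}\|\pp\|_{L^4}.
\]
\item[(iv)] $|\dual{(P_hF)\pp}{\qq}_h|\lesssim\|F\|\,\|\pp\|_{L^4}\|\qq\|_{L^4}$.
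\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from norm equivalence on the reference element, Jensen's inequality, and the fact that lumping is exact on $K$ if $\qq|_K$ is constant. Part (ii) is the interpolation estimate for the quadratic polynomial $\pp\times\qq$, whose second derivatives are bounded by $C|\nabla\pp||\nabla\qq|$.

For (iii), Morrey's inequality and scaling give
\[
\operatorname{osc}_K\gv\lesssim h_K|K|^{-1/4}\|\nabla\gv\|_{L^4(K)}.
\]
This proves the first two bounds. For $x\in K$, we have
\[
|(1-\Ih)(\gv\cdot\pp)(x)|=\Big|\sum_{z\in K\cap\NN_h}\varphi_z(x)\,(\gv(x)-\gv(z))\cdot\pp(z)\Big|\lesssim\operatorname{osc}_K\gv\;|K|^{-1/4}\|\pp\|_{L^4(K)}.
\]
The third bound follows by integration and the Cauchy--Schwarz inequality. Finally, $\dual{(P_hF)\pp}{\qq}_h=\dual{F}{\Ih(\pp\cdot\qq)}$, so (iv) follows from (i).
\end{proof}

\makeatletter
\def\@currentlabel{\ref{thm:weak}}\label{theorem-weak-alias}
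\makeatother

\end{document}
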